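\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[A short proof of asymptotic stability of leftons]
{A short proof of the asymptotic stability of leftons for the $b$-family of equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and elementary proof of the asymptotic stability theorem of Wu, Liu and Wang
for the leftons of the $b$-family of equations, for every $b<-1$. We first use the
characteristics to show that the ratio of the momentum density to the lefton stays uniformly
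close to one. A virial identity then shows that the time derivative of the solution tends to
zero. No modulation theory, spectral analysis or Liouville theorem is needed. Under the original
hypotheses, the argument gives strong convergence in $H^1$ on the whole line, with explicit
amplitude and translation parameters.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

This paper concerns the long-time behavior of solutions of
\begin{equation}\tag{$b$-family}\label{main}
u_t-u_{xxt}+(b+1)uu_x=bu_xu_{xx}+uu_{xxx},\qquad (x,t)\in\R\times\R.
\end{equation}
The choices $b=2$ and $b=3$ give the integrable Camassa--Holm \cite{CH} and
Degasperis--Procesi \cite{DP} equations. For the momentum density $m=u-u_{xx}$, the equation reads
\begin{equation}\label{bfe}
m_t+um_x+bu_xm=0,\qquad u=G*m,\qquad G(x)=\tfrac12e^{-|x|}.
\end{equation}
We shall use two of the conserved quantities found in \cite{DHH},
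\[
E(m)=\int m\dd x,\qquad F_2(m)=\int m^{-\frac1b}\Big(1+\frac{m_x^2}{b^2m^2}\Big)\dd x.
\]
The first of these, the mass, comes from writing \eqref{bfe} as
\begin{equation}\label{flux}
m_t+J_x=0,\qquad J=um+\tfrac{b-1}{2}(u^2-u_x^2).
\end{equation}

Assume from now on that $b<-1$, and put $\nu=-\frac{b+1}{2}>0$. For each $A>0$ and $x_*\in\R$
there is a stationary solution $u=q$, $m=Q$, called a \emph{lefton}:
\begin{equation}\label{lefton}
q(x)=A\big(\cosh\nu(x-x_*)\big)^{-\frac1\nu},\qquad
Q(x)=A\,\frac{1-b}{2}\big(\cosh\nu(x-x_*)\big)^{\frac b\nu}.
\end{equation}
Holm and Staley \cite{HS} observed numerically that localized data break up into leftons.
Hone and Lafortune \cite{HL} proved that a lefton is orbitally stable in $H^1$ under
perturbations that are small in the space $\mathcal Z$ with norm
\[
\|v\|_{\mathcal Z}=\Big(\int(v^2+v_x^2)\,\alpha\dd x\Big)^{1/2}+\sup_{x\in\R}\frac{|v(x)|}{Q(x)},
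\qquad \alpha=Q^{-\frac1b-2}.
\]
Note that $\mathcal Z\subset H^1\cap L^1$. The only result on \eqref{bfe} that we quote is the
standard Cauchy theory; see \cite{EY,Z} and \cite[Sections 2 and 3.3]{HL}. Negative times are
covered by the symmetry $m(x,t)\mapsto m(-x,-t)$.

\begin{proposition}[\cite{EY,HL,Z}]\label{gwp}
For every positive $m_0\in H^1\cap L^1$, equation \eqref{bfe} has a unique solution
$m\in C(\R;H^1)\cap C^1(\R;L^2)$ with $m(\cdot,0)=m_0$. It is positive, its mass is constant, and
\begin{equation}\label{lag}
m(X(y,t),t)\,X_y(y,t)^b=m_0(y),
\end{equation}
where $X$ is the flow defined by $X_t=u(X,t)$ and $X(y,0)=y$.
\end{proposition}

\emph{Notation.} A solution always means one given by Proposition \ref{gwp} with
$F_2(m_0)<\infty$. Integrals without limits are over $\R$. We write $U\lesssim V$ if $U\le CV$,
and $U\simeq V$ if also $V\lesssim U$. Unless stated otherwise, constants depend only on $b$ and
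on the fixed weights in use.

\subsection{Statement of the main results}

\begin{theorem}\label{as}
Let $b<-1$ and let $Q$ be a lefton. There exists $\epsilon_0>0$ with the following property.
Let $m_0\in\mathcal Z$ be positive, with $F_2(m_0)<\infty$ and
$\|m_0-Q\|_{\mathcal Z}\le\epsilon<\epsilon_0$. Let $m$ be the corresponding solution of
\eqref{bfe}, and set
\begin{equation}\label{param}
\gamma=\frac{E(m_0)}{E(Q)},\qquad \rho(t)=\frac1{E(m_0)}\int(x-x_*)\,m(x,t)\dd x.
\end{equation}
Then $|\gamma-1|\le\epsilon$, $\rho\in C^1(\R)$, $\lim_{t\to+\infty}\rho'(t)=0$, and
\begin{equation}\label{conv}
\lim_{t\to+\infty}\big\|m(\cdot,t)-\gamma Q(\cdot-\rho(t))\big\|_{H^1(\R)}=0.
\end{equation}
\end{theorem}

\begin{remark}
Theorem \ref{as} contains the main theorem of Wu, Liu and Wang \cite[Theorem 1.1]{WLW}. That
theorem has the same hypotheses. It asserts, for some $\gamma$ and some $\rho\in C^1(\R)$ with
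$\rho'\to0$, that the difference in \eqref{conv} tends to zero weakly in $H^1(\R)$, and strongly
in $H^1(x>\beta t)$ for some $\beta>0$.
\end{remark}

We deduce Theorem \ref{as} from two statements. The first says that a solution comes to rest if
its ratio to $Q$ stays close to one.

\begin{theorem}[Decay theorem]\label{decay}
There exists $\eta_0\in(0,1]$ such that every solution with $|\log(m/Q)|\le\eta_0$ on
$\R\times[0,\infty)$ satisfies
\[
\lim_{t\to+\infty}\int q^{2\nu}\Big(\frac{m_t}{Q}\Big)^2\dd x=0.
\]
\end{theorem}

The second supplies this hypothesis. No translation of $Q$ appears in it.

\begin{theorem}[Pointwise stability theorem]\label{ps}
For every $\eta\in(0,1]$ there exists $\epsilon_0>0$ such that every solution with
$\|m_0-Q\|_{\mathcal Z}<\epsilon_0$ satisfies $|\log(m/Q)|\le\eta$ on $\R\times\R$.
\end{theorem}

The argument of \cite{WLW} follows the scheme of Martel and Merle \cite{MM1}, which has also been
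applied to Camassa--Holm peakons \cite{Mo} and smooth solitons \cite{CLLW}. It starts from orbital
stability and modulation, and passes through monotonicity formulae, the spectrum of the
linearized operator, linear and nonlinear Liouville theorems, and weak continuity of the flow. We
replace these steps by two observations.

First, since $u>0$, all characteristics move to the right, and $m/Q$ is almost constant along
them in the tails. The left tail of the initial datum therefore keeps the lefton near its initial
position. This leads to Theorem \ref{ps}, after which all weights can be fixed in space.

Second, we estimate $m_t$ rather than the distance from $m$ to a lefton. The function $m_t$
vanishes on every lefton, so there are no parameters to modulate. The derivative of our virial
functional is a quadratic form in $m_t$ whose coefficients are uniformly close to their values at
$Q$. The only orthogonality condition needed for its coercivity is $\int m_t\dd x=0$.

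Several of the tools have a long history. Direct virial proofs of asymptotic stability appear in
\cite{MM2,KMM}, and we pass from integrability in time to convergence as is done there. A virial
identity for a transformed unknown, weighted by the logarithmic derivative of the soliton, is used
by Martel \cite{Ma}. The one-sided formulae for $u\pm u_x$ are standard; see \cite{CE}. In
\cite{HL}, the ratio $m/Q$ is followed along characteristics to obtain a bound that grows
exponentially in time. Lemma \ref{min} is the equality case of an inequality of Sz.-Nagy \cite{N},
which we prove by completing a square on each side of the maximum, as in \cite{CS}. Lemma
\ref{poin} is a one-dimensional case of the Brascamp--Lieb variance inequality \cite{BL}, and its
proof is also included.

Section \ref{s2} proves Theorem \ref{ps}, and Section \ref{s3} proves Theorem \ref{decay}.
The two are combined in Section \ref{s4}.

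\section{Pointwise stability property}\label{s2}

In this section we record the transport identities, characterize $Q$ by its values of $E$ and
$F_2$, and then prove Theorem \ref{ps} by a continuity argument.

Replacing $m$ by $A^{-1}m(x+x_*,t/A)$, we assume for the rest of the paper that $A=1$ and
$x_*=0$. Put
\[
\kappa=-b=1+2\nu,\qquad \lambda=1+\nu,\qquad s(x)=\tanh\nu x.
\]
Then \eqref{lefton} gives
\begin{equation}\label{id}
q'=-sq,\qquad s'=\nu(1-s^2)=\nu q^{2\nu},\qquad
Q=\lambda q^\kappa=\frac\lambda\nu\,s'q,\qquad q\simeq e^{-|x|}.
\end{equation}
Integrating by parts and substituting $z=q(x)$, we also find
\begin{equation}\label{c0}
c_0:=\frac{\nu}{2\lambda}E(Q)=\int_0^\infty qs'\dd x=\int_0^1\sqrt{1-z^{2\nu}}\dd z.
\end{equation}
For a solution $m$ we write
\[
p=m^{1/\kappa},\qquad \tau=\frac{u_x}{u},\qquad \ell=\log\frac mQ,
\]
and we denote by $D=\partial_t+u\partial_x$ the derivative along the characteristics
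$t\mapsto X(y,t)$. In this notation,
\begin{equation}\label{F2}
F_2(m)=\int\frac{p^2+p_x^2}{p}\dd x=\|\sqrt p\|_{L^2}^2+4\|(\sqrt p)_x\|_{L^2}^2.
\end{equation}

\subsection{Transport and minimization}

\begin{lemma}\label{trans}
Along almost every characteristic,
\begin{equation}\label{Dp}
Dp=u_xp,\qquad Dp_x=u_{xx}p.
\end{equation}
If $h$ is $C^1$ along almost every characteristic, and $(|h|+|Dh|)/(p^2+p_x^2)$ is bounded on
bounded time intervals, then
\begin{equation}\label{diff}
\frac{\mathrm d}{\mathrm dt}\int\frac hp\dd x=\int\frac{Dh}{p}\dd x.
\end{equation}
In particular, $F_2$ is conserved.
\end{lemma}

\begin{proof}
Since $u\in C(\R;H^3)$, the map $X(\cdot,t)$ is a $C^2$ diffeomorphism, with
$X_y=\exp\int_0^tu_x(X(y,t'),t')\dd t'$. By \eqref{lag}, $p(X,t)=p_0X_y$, where $p_0=p(\cdot,0)$.
Differentiating in $y$ and dividing by $X_y$, we get, for almost every $y$,
\[
p_x(X(y,t),t)=p_0'(y)+\int_0^t(u_{xx}p)(X(y,t'),t')\dd t'.
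\]
These formulae prove \eqref{Dp}. They also show that $(p+|p_x|)(X,t)\le C(p_0+|p_0'|)$ on a
bounded time interval, with $C$ depending on the interval and the solution. Since
\[
\int\frac hp\dd x=\int\frac{h(X(y,t),t)}{p_0(y)}\dd y
\]
and $F_2(m_0)<\infty$, dominated convergence gives \eqref{diff}. For $h=p^2+p_x^2$ we have
$Dh/p=2u_xp+2(u-m)p_x=(2up-mp/\lambda)_x$, whose integral is zero.
\end{proof}

\begin{lemma}\label{vel}
We have $|\tau|\le1$. At any time when $\|\ell\|_{L^\infty}\le\eta\le1$, we also have
\begin{equation}\label{tau}
e^{-\eta}\le u/q\le e^{\eta},\qquad |\tau+s|\lesssim\eta\,s'.
\end{equation}
\end{lemma}

\begin{proof}
The formulae
\[
u+u_x=\int_x^\infty e^{x-y}m(y)\dd y,\qquad u-u_x=\int_{-\infty}^xe^{y-x}m(y)\dd y
\]
show that $|\tau|\le1$. Comparing them with the same formulae for $q$ and $Q$, we see that
$(u\pm u_x)/(q\pm q')$ and $u/q$ lie in $[e^{-\eta},e^\eta]$. Hence $(1\pm\tau)/(1\mp s)$ lies in
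$[e^{-2\eta},e^{2\eta}]$ for both signs. It follows that
$|\tau+s|\le(e^{2\eta}-1)(1-|s|)\lesssim\eta s'$.
\end{proof}

\begin{lemma}\label{min}
A positive function $m\in H^1_{\mathrm{loc}}(\R)$ with $E(m)=E(Q)$ and $F_2(m)\le F_2(Q)$ is a
translate of $Q$.
\end{lemma}

\begin{proof}
By \eqref{F2}, $p=m^{1/\kappa}$ vanishes at infinity, so it attains its maximum $P$ at some point
$x_0$. Expanding the square and using \eqref{c0}, we obtain
\begin{equation}\label{square}
\int\frac1p\Big(p_x+\operatorname{sgn}(x-x_0)\,p\sqrt{1-(p/P)^{2\nu}}\Big)^2\dd x
=F_2(m)-\Lambda(P),
\end{equation}
where $\Lambda(P)=E(Q)P^{-2\nu}+4c_0P$. Since $\Lambda'(P)=4c_0(1-\lambda P^{-\kappa})$, the
unique minimum point of $\Lambda$ is $\lambda^{1/\kappa}$. For $m=Q$ the square vanishes by
\eqref{id}, so $F_2(Q)=\Lambda(\lambda^{1/\kappa})$.

The hypothesis therefore forces $P=\lambda^{1/\kappa}$, and the square in \eqref{square}
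vanishes. Thus $p$ is monotone on each side of $x_0$, and $\{p=P\}$ is an interval $[x_1,x_2]$.
Separation of variables gives $m=Q(\cdot-x_1)$ for $x<x_1$ and $m=Q(\cdot-x_2)$ for $x>x_2$.
Then $E(m)=E(Q)+\lambda(x_2-x_1)$, so $x_1=x_2$.
\end{proof}

\subsection{Proof of pointwise stability theorem}

\begin{proof}[Proof of Theorem \ref{ps}]
By the symmetry $m(x,t)\mapsto m(-x,-t)$, it suffices to consider $t\ge0$. From \eqref{Dp} and
\eqref{id},
\[
D\ell=\kappa u(\tau+s),\qquad Ds=us'.
\]
In particular $|D\ell|\le2\kappa u\le\kappa E(m_0)$, so $t\mapsto\|\ell(\cdot,t)\|_{L^\infty}$ is
continuous.

Suppose the theorem fails for some $\eta\in(0,1]$. Then there are solutions $m_n$ and times
$T_n>0$ such that $\|m_n(\cdot,0)-Q\|_{\mathcal Z}\to0$ and
\[
\|\ell_n(\cdot,t)\|_{L^\infty}\le\eta=\|\ell_n(\cdot,T_n)\|_{L^\infty}
\qquad\text{for }0\le t\le T_n.
\]
We have $\delta_n:=\|\ell_n(\cdot,0)\|_{L^\infty}\to0$ and $E(m_n)\to E(Q)$. Also
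$F_2(m_n)\to F_2(Q)$, as one sees at $t=0$ from
$F_2(m)=\int(m/Q)^{1/\kappa-2}(m^2+\kappa^{-2}m_x^2)\,\alpha\dd x$.

By Lemma \ref{vel}, $|D\ell_n|\le C\,Ds$ up to time $T_n$, with $C$ independent of $n$. So if
$(x_1,t_1)$ and $(x_2,t_2)$ lie on one characteristic and $0\le t_1\le t_2\le T_n$, then
$x_1\le x_2$ and
\begin{equation}\label{osc}
|\ell_n(x_2,t_2)-\ell_n(x_1,t_1)|\le C\big(s(x_2)-s(x_1)\big).
\end{equation}
Taking $t_1=0$ gives
\begin{equation}\label{left}
|\ell_n(x,t)|\le\delta_n+C\big(1+s(x)\big),\qquad x\in\R,\quad0\le t\le T_n.
\end{equation}

We claim that, for each $R>0$,
\begin{equation}\label{core}
\omega_n(R):=\sup\{|\ell_n(x,t)|:\ |x|\le R,\ 0\le t\le T_n\}\longrightarrow0.
\end{equation}
Take any $t_n\in[0,T_n]$. By \eqref{F2}, the functions $m_n(\cdot,t_n)^{1/(2\kappa)}$ are bounded
in $H^1$. Every subsequence thus has a further subsequence that converges weakly in $H^1$ and
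locally uniformly, say to $m_*^{1/(2\kappa)}$. Since $e^{-1}Q\le m_n(\cdot,t_n)\le eQ$, we have
$m_*>0$ and $E(m_*)=E(Q)$. Weak lower semicontinuity gives $F_2(m_*)\le F_2(Q)$. By Lemma
\ref{min}, $m_*=Q(\cdot-r)$ for some $r$, and \eqref{left} yields
\[
\Big|\log\frac{Q(x-r)}{Q(x)}\Big|\le C\big(1+s(x)\big).
\]
As $x\to-\infty$, the left side tends to $\kappa|r|$ and the right side to zero. Hence $m_*=Q$,
which proves \eqref{core}.

For $x<-R$, estimate \eqref{left} gives $|\ell_n(x,T_n)|\le\delta_n+C(1-s(R))$. For $x>R$, follow
the characteristic through $(x,T_n)$ backward until it first reaches position $R$ or time zero,
and apply \eqref{osc}. Altogether,
\[
\eta=\|\ell_n(\cdot,T_n)\|_{L^\infty}\le\delta_n+\omega_n(R)+C\big(1-s(R)\big).
\]
Letting $n\to\infty$ and then $R\to\infty$ gives a contradiction.
\end{proof}

\section{Decay property}\label{s3}

We first prove that an explicit quadratic form is coercive. We then show that, up to a small
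error, it is the derivative of a bounded functional of the solution.

\subsection{Coercivity}

In this subsection $f$ is any function with $\|f\|_*^2:=\int s'f^2\dd x<\infty$, and
\begin{equation}\label{defg}
g:=q^{-1}\,G*(Qf).
\end{equation}
In the application, $f=m_t/Q$ and $g=u_t/q$. We have $qg\in H^2$ and $qg-(qg)''=Qf$. Since
$q-q''=Q$, this can be written as
\begin{equation}\label{ode}
(q^2g')'=qQ\,(g-f).
\end{equation}

\begin{lemma}\label{ell}
We have $\|g\|_{L^\infty}+\|g'\|_{L^\infty}+\|g'/\sqrt{s'}\|_{L^2}\lesssim\|f\|_*$.
\end{lemma}

\begin{proof}
The first two bounds follow from
\[
|qg|+|(qg)'|\le e^{-|x|}\int e^{|y|}Q|f|\dd y\lesssim q\int s'|f|\dd y\lesssim q\,\|f\|_*.
\]
In particular $q^2g'\to0$ at $\pm\infty$. For $x\ge0$, integrate \eqref{ode} over $(x,\infty)$.
Since $qQ=\frac\lambda\nu q^2s'$ and $s'$ decreases there, we get
\[
\frac{|g'(x)|}{\sqrt{s'(x)}}\lesssim\int_x^\infty e^{-2(y-x)}\sqrt{s'(y)}\,|f-g|(y)\dd y.
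\]
The case $x\le0$ is symmetric. Young's convolution inequality gives the third bound.
\end{proof}

\begin{lemma}\label{poin}
If $v\in C^1(\R)$ is bounded and $\int qv\dd x=0$, then
\[
\int qv^2\dd x\le\int q\,\frac{v'^2}{s'}\dd x.
\]
\end{lemma}

\begin{proof}
For $x<y$, the Cauchy--Schwarz inequality gives
$(v(y)-v(x))^2\le(s(y)-s(x))\int_x^yv'^2/s'\dd z$. Therefore
\begin{align*}
\int q\dd x\int qv^2\dd x&=\iint_{x<y}q(x)q(y)\big(v(y)-v(x)\big)^2\dd x\dd y\\
&\le\int\frac{v'(z)^2}{s'(z)}\iint_{x<z<y}q(x)q(y)\big(s(y)-s(x)\big)\dd x\dd y\dd z.
\end{align*}
The inner double integral equals $q(z)\int q\dd x$, because $sq=-q'$.
\end{proof}

Call $\phi\in C^1(\R)$ an \emph{admissible weight} if $|\phi'|\lesssim s'$. Such a weight is
bounded. We define
\begin{equation}\label{form}
B_\phi(f)=\int\Big(\frac1\kappa\,\phi'f^2+2\phi fg'\Big)\dd x.
\end{equation}
By Lemma \ref{ell}, $|B_\phi(f)|\lesssim\|f\|_*^2$.

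\begin{lemma}\label{coer}
Let $\Psi(x)=\int_0^xQ\dd y$ and $\Phi=s+\frac{2\kappa}{3c_0}\Psi$. Then $\Phi$ is admissible, and
\[
B_\Phi(f)\ge\frac1{2\kappa}\|f\|_*^2\qquad\text{whenever}\quad\int Qf\dd x=0.
\]
\end{lemma}

\begin{proof}
Admissibility follows from $Q\lesssim s'$. Completing the square gives
\[
B_s(f)\ge\frac1{2\kappa}\|f\|_*^2-2\kappa\int s^2\,\frac{g'^2}{s'}\dd x.
\]
It is therefore enough to show that
\begin{equation}\label{goal}
B_\Psi(f)\ge3c_0\int s^2\,\frac{g'^2}{s'}\dd x.
\end{equation}

We treat the two terms of $B_\Psi$ in turn. Multiplying $Qf=qg-(qg)''$ by $g$ and integrating by
parts, we find
\[
\int Qfg\dd x=\int\Big(\big(q-\tfrac12q''\big)g^2+qg'^2\Big)\dd x
=\int\Big(\frac{q+Q}{2}\,g^2+qg'^2\Big)\dd x.
\]
Since $f^2\ge2fg-g^2$, it follows that
\begin{equation}\label{first}
\int Qf^2\dd x\ge\int q\,(g^2+2g'^2)\dd x.
\end{equation}

Next, \eqref{ode} and the identity $(q^3Q)'=-(3+\kappa)s\,q^3Q$ give
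\begin{align*}
2\Psi fg'&=\Psi\,(g^2)'-\frac{\Psi}{q^3Q}\big((q^2g')^2\big)'\\
&=\Big(\Psi g^2-\Psi\frac qQ\,g'^2\Big)'-Qg^2+qg'^2+(3+\kappa)\,s\Psi\frac qQ\,g'^2.
\end{align*}
Integrate over $[-R,R]$. The boundary term coming from $\Psi g^2$ is nonnegative, because $\Psi$
has the sign of $x$. The other boundary term tends to zero along a sequence $R\to\infty$, because
$qg'^2/Q=\frac\nu\lambda g'^2/s'$ is integrable by Lemma \ref{ell}. Put
\[
\psi(x)=\frac\nu\lambda\Psi(x)=\int_0^xqs'\dd y,\qquad
\mu=\lambda-\frac1\kappa=\nu\Big(1+\frac2\kappa\Big)\in(0,\kappa).
\]
Adding $\kappa^{-1}$ times \eqref{first}, and then using $Q\le\lambda q$ and $s'=\nu(1-s^2)$, we
obtain
\begin{align*}
B_\Psi(f)&\ge\int\Big(\Big(\frac q\kappa-Q\Big)g^2+\Big(1+\frac2\kappa\Big)qg'^2
+(3+\kappa)\,s\psi\,\frac{g'^2}{s'}\Big)\dd x\\
&\ge\mu\int q\Big(\frac{g'^2}{s'}-g^2\Big)\dd x
+\int\big((3+\kappa)\,s\psi-\mu s^2q\big)\frac{g'^2}{s'}\dd x.
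\end{align*}

By \eqref{defg}, $\int qg\dd x=\int Qf\dd x=0$. So the first integral on the last line is
nonnegative, by Lemma \ref{poin}. For the second, observe that $\psi(x)/s(x)$ is the mean of $q$
over $[0,|x|]$ with respect to $s'\dd y$. As $q$ decreases on $[0,\infty)$, this mean is at least
$q(x)$, and also at least the mean $c_0$ over $[0,\infty)$. Hence
\[
(3+\kappa)\,s\psi-\mu s^2q\ge3s\psi\ge3c_0s^2,
\]
and \eqref{goal} follows.
\end{proof}

\subsection{Proof of decay theorem}

\begin{proof}[Proof of Theorem \ref{decay}]
Assume that $|\ell|\le\eta\le1$ for $t\ge0$. Set
\[
f=\frac{m_t}{Q},\qquad g=\frac{u_t}{q},\qquad \zeta=\frac{p_t}{u}=\tau p-p_x.
\]
Then \eqref{defg} holds. Moreover $\int Qf\dd x=0$ by \eqref{flux}, since $J\in W^{1,1}(\R)$. Let
$a=\lambda^{1/\kappa}$, so that $Q^{1/\kappa}=aq$. By Lemma \ref{vel},
\begin{equation}\label{coef}
\frac pu=a\,e^{O(\eta)},\qquad
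\zeta=\frac{pQ}{\kappa um}\,f=\frac a\kappa\,e^{O(\eta)}f,
\end{equation}
uniformly in $x$ and $t$.

For an admissible weight $\phi$, consider the virial functional
\[
I_\phi(t)=\int\phi\,\frac{\zeta^2}{p}\dd x.
\]
Since $\zeta^2\le2(p^2+p_x^2)$ and $F_2$ is conserved, $I_\phi$ is bounded on $[0,\infty)$. The
weight $Q$ is admissible and $Q/p\simeq s'$, so \eqref{coef} gives
\begin{equation}\label{IQ}
I_Q\simeq\|f\|_*^2.
\end{equation}
In particular $\|f\|_*$ is bounded. By Lemmas \ref{vel} and \ref{ell},
\begin{equation}\label{taut}
\tau_t=\Big(\frac{u_t}{u}\Big)_x=\frac qu\big(g_x-(\tau+s)g\big)
=e^{O(\eta)}g_x+O\big(\eta s'\|f\|_*\big),
\end{equation}
so $\tau_t$ is bounded as well.

The function $\tau$ is $C^1$ in $(x,t)$, because $u>0$ and $u\in C(\R;H^3)\cap C^1(\R;H^2)$. It
satisfies $D\tau=\tau_t+u_{xx}-\tau u_x$. Together with \eqref{Dp}, this gives the basic identity
\[
D\zeta=p\,\tau_t.
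\]
We may therefore apply \eqref{diff} to $h=\phi\zeta^2$, which yields
\[
I_\phi'=\int\Big(\frac up\,\phi'\zeta^2+2\phi\,\zeta\,\tau_t\Big)\dd x.
\]
Insert \eqref{coef} and \eqref{taut}. The error terms are bounded by a constant times
$\eta\int(s'f^2+|fg_x|+s'|f|\,\|f\|_*)\dd x$. By Lemma \ref{ell} and the Cauchy--Schwarz
inequality, we conclude that
\begin{equation}\label{virial}
I_\phi'=\frac a\kappa\,B_\phi(f)+O\big(\eta\|f\|_*^2\big).
\end{equation}

Take $\phi=\Phi$ in \eqref{virial}. If $\eta=\eta_0$ is small enough in terms of $b$, then Lemma
\ref{coer} gives $\|f\|_*^2\lesssim I_\Phi'$. As $I_\Phi$ is bounded,
$\int_0^\infty\|f\|_*^2\dd t<\infty$.

Now take $\phi=Q$. By \eqref{IQ} and \eqref{virial}, both $I_Q$ and $I_Q'$ are integrable on
$[0,\infty)$. Hence $I_Q\to0$, and so $\|f\|_*\to0$. Since $s'=\nu q^{2\nu}$, this is the
assertion.
\end{proof}

\section{Proof of asymptotic stability}\label{s4}

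It remains to show that every limit point of the orbit is a lefton, and to identify its
parameters from the mass and the center of mass.

\begin{proof}[Proof of Theorem \ref{as}]
Take $\epsilon_0$ from Theorem \ref{ps} with $\eta=\eta_0$, and let $f=m_t/Q$. By Theorems
\ref{ps} and \ref{decay} and Lemma \ref{vel},
\begin{equation}\label{summary}
m\simeq Q\quad\text{and}\quad u\simeq q\quad\text{on }\R\times\R,\qquad
\lim_{t\to+\infty}\|f(\cdot,t)\|_*=0.
\end{equation}

The bound $|\gamma-1|\le\epsilon$ follows from $|m_0-Q|\le\epsilon Q$. The flux $J$ in
\eqref{flux} belongs to $C(\R;L^1)$ and satisfies $|J|\lesssim q^2$. Testing \eqref{flux} against
$x$, we see that $\rho\in C^1(\R)$ and
\[
E(m_0)\,\rho'(t)=\int J\dd x=\int xQf\dd x=O(\|f\|_*).
\]
Thus $\rho'(t)\to0$ as $t\to+\infty$.

Let $t_n\to+\infty$. Since $m$ is bounded and $m_x^2=\kappa^2m^{2-1/\kappa}p_x^2/p$, conservation
of $F_2$ bounds $m(\cdot,t_n)$ in $H^1$. Along a subsequence, $m(\cdot,t_n)$ therefore converges
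locally uniformly to some $m_*\simeq Q$. By domination it also converges in $L^2$ and in
$L^1((1+|x|)\dd x)$. Consequently $u(\cdot,t_n)\to u_*:=G*m_*>0$ and $u_x(\cdot,t_n)\to u_*'$
uniformly.

Write \eqref{bfe} as
\[
m_x=\kappa\tau m-\frac Qu\,f.
\]
By \eqref{summary}, $\|Qf/u\|_{L^2}\lesssim\|f\|_*\to0$. Since $|\tau m|\lesssim Q$, dominated
convergence shows that $m_x(\cdot,t_n)\to\kappa m_*u_*'/u_*$ in $L^2$. Thus
\[
m(\cdot,t_n)\to m_*\quad\text{strongly in }H^1(\R),\qquad
\frac{m_*'}{m_*}=\kappa\,\frac{u_*'}{u_*}.
\]

It follows that $u_*-u_*''=m_*=cu_*^\kappa$ for some $c>0$. As $u_*$ and $u_*'$ vanish at
infinity, one integration gives $u_*'^2=u_*^2(1-cu_*^{2\nu}/\lambda)$. Let $r$ be a maximum point
of $u_*$, and put $\gamma_*=u_*(r)$. Then $c=\lambda\gamma_*^{-2\nu}$. By \eqref{id}, the function
$\gamma_*q(\cdot-r)$ solves the same second-order equation as $u_*$, with the same Cauchy data at
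$r$. Hence $u_*=\gamma_*q(\cdot-r)$ and $m_*=\gamma_*Q(\cdot-r)$.

Convergence of the mass gives $\gamma_*=\gamma$. Convergence of the first moment gives
$\rho(t_n)\to r$, since $Q$ is even. Therefore
\[
\big\|m(\cdot,t_n)-\gamma Q(\cdot-\rho(t_n))\big\|_{H^1(\R)}\to0
\]
along the subsequence. The sequence $t_n\to+\infty$ was arbitrary, so \eqref{conv} holds.
\end{proof}

\end{document}
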